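# Replication Without Loss of Power: Designs That Make Meta-Analysis Compatible with the Two-Trials Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-trials rule protects against approving a drug that works in only one of two trial settings. Fixed-effect meta-analysis is more powerful and gives the efficient estimate, but lacks this protection. We show that the conflict disappears when the data decide how a fixed total sample size is divided between the trials. Under a simple hand-over design, both trials are significant at level $\alpha$ exactly when their meta-analysis is significant at level $\alpha^2$. With discrete normal observations, two trials need exactly one more observation than a single trial of the same power and overall level. Our main result concerns estimation. For every $\alpha\le0.025$ we give an explicit allocation rule under which the ordinary meta-analytic lower confidence limit has both error guarantees of the two-trials rule, at all null values and for arbitrarily different trial effects. It is therefore a valid limit for the smaller effect, and no design yields a limit with larger guaranteed power. We also show that the design must depend on the level, and extend the testing results to any number of trials and to sequential designs. At 90% project power, the required sample size falls by 21%.

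## 1 Introduction

Drug regulators have traditionally asked for two successful pivotal trials [1], usually taken to mean two one-sided *p*-values of at most $\alpha=0.025$. This rule gives two guarantees [2]. The *overall* type I error rate, when the drug works in neither trial, is at most $\alpha^2$. The *partial* type I error rate, when it has no effect in at least one trial, is at most $\alpha$. Effect estimates, however, are commonly pooled by fixed-effect meta-analysis, whose partial type I error rate can be arbitrarily close to one.

Pawel, Roos and Held [3] show that the two analyses disagree in practice. For a secondary endpoint of the ORBIT trials they report *p*-values of $0.12$ and $0.00036$, so the two-trials rule fails. The meta-analytic confidence interval (CI) nevertheless excludes zero, even at the matching level of $99.875\%$. They explain such discrepancies by a difference in estimands: the two-trials rule targets the smaller effect, and meta-analysis a weighted average.

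One response is to choose between the two methods. The power lost by the two-trials rule is well documented and is a standard argument for running one large trial [4–7]. Another response is to compromise. Edgington's method, the harmonic mean $\chi^2$-test and the sceptical *p*-value recover part of the power, but raise the partial type I error rate [2, 8]. For monotone rules applied to trials of fixed size, some increase is unavoidable [2].

We keep the analysis and change the design. The total sample size stays fixed, but its division between the trials depends on the accumulating data. Ordinary meta-analysis can then be made to satisfy both guarantees, so that all of the lost power is recovered.

Several of our tools are known. The first design stops the conditional error process of a single trial. This process underlies stochastic curtailment [9] and adaptive designs [10], and Koning and van Meer [11] used it to make fixed-sample tests sequential without loss of power. We use it to split one test into several. The second design is a continuous-time index rule in the sense of Mandelbaum [12], with an index similar to that of Simchi-Levi, Zheng and Zhu [13]. They obtain the order of the regret tail in bandit problems, whereas we need a bound that holds at the exact normal quantile. Kaufmann, Koolen and Garivier [14] study adaptive tests for the smallest of several means, with optimality as the error probability tends to zero. To our knowledge, it has not been shown before that the two-trials guarantees can be had at the power of a single trial.

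Section 2 introduces the model and the two designs, and Section 3 quantifies the gain. Section 4 treats more than two trials, and Section 5 discusses limitations. Longer proofs are in the Appendix.

## 2 Two trials with a common budget

We use the sequential form of the usual normal model. After collecting Fisher information $s$, which is proportional to the number of patients, trial $i$ has the score
$$W_i(s)=\theta_i s+B_i(s),$$
where $B_1,B_2$ are independent standard Brownian motions. The true effects $\theta=(\theta_1,\theta_2)$ are unrestricted, and positive values indicate benefit. We scale the total information to one, so effects are measured in units of the meta-analytic standard error.

A *design* decides from the data so far, possibly with randomization, which trial recruits next. It ends with information $T=(T_1,T_2)$, where $T_1+T_2=1$. Formally, the event $\{T_1\le s_1,T_2\le s_2\}$ must be determined by $W_1$ on $[0,s_1]$, $W_2$ on $[0,s_2]$ and the randomization. Designs that stop early are included, since the remaining information can be collected and ignored. Treatment assignment within each trial is unchanged.

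The trial estimates are $\hat\theta_i=W_i(T_i)/T_i$, with nominal *p*-value functions $p_i(\mu)=1-\Phi\{\sqrt{T_i}(\hat\theta_i-\mu)\}$. We put $p_i=1$ if $T_i=0$. Fixed-effect meta-analysis gives
$$\hat\theta_{\rm MA}=W_1(T_1)+W_2(T_2),\qquad p_{\rm MA}(\mu)=1-\Phi(\hat\theta_{\rm MA}-\mu).$$
Here $\Phi$, $\phi$ and $z_q$ denote the standard normal distribution function, density and $q$-quantile. Throughout, $0<\alpha<1/2$ and
$$z=z_{1-\alpha},\qquad c=z_{1-\alpha^2}.$$
For $\alpha=0.025$ these are $1.960$ and $3.227$.

A decision rule has the **two-trials guarantee** at the null value $\mu$ if
$$\Pr\nolimits_\theta(\text{success})\le\begin{cases}\alpha^2&\text{when }\max\{\theta_1,\theta_2\}\le\mu,\\ \alpha&\text{when }\min\{\theta_1,\theta_2\}\le\mu.\end{cases}\tag{1}$$

The following likelihood facts are standard; part (b) follows an idea of Robbins and Siegmund [15]. See Appendix A.1 for the proof.

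**Lemma 1.** *For every design:*

*(a) $Z=\hat\theta_{\rm MA}-\theta_1T_1-\theta_2T_2$ is standard normal.*

*(b) If $T$ is unchanged when the same drift is added to $W_1$ and $W_2$, then $Z$ is independent of $T$.*

*(c) Let $\delta>\mu$. A rule with success probability at most $\alpha^2$ at $\theta=(\mu,\mu)$ has power at most*
$$\Phi(\delta-\mu-c)\tag{2}$$
*at $\theta=(\delta,\delta)$. Equality holds only if the rule almost surely coincides with $p_{\rm MA}(\mu)\le\alpha^2$.*

We call (2) the *one-trial bound*, since it is the power of a single trial that uses the whole budget at level $\alpha^2$. By part (a), under any design, meta-analysis satisfies the first line of (1) and has power at least (2) whenever $\min\{\theta_1,\theta_2\}\ge\delta$. By part (c), no other rule does so. The question is therefore whether some design gives meta-analysis the second line of (1). Table 1 summarizes the answers.

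**Table 1.** Properties of fixed-effect meta-analysis under three designs.

| Design | Two-trials guarantee | Further property |
|---|---|---|
| Fixed trial sizes | At no null value | Partial type I error rate up to 1 |
| Hand-over (Section 2.1) | At one chosen null value | Same decision as the two-trials rule |
| Balancing (Section 2.2) | At all null values | Valid CI for the smaller effect |

### 2.1 The hand-over design

Take $\mu=0$. Trial 1 runs until
$$\tau=\inf\{t<1:\ W_1(t)\ge c-z\sqrt{1-t}\,\},\tag{3}$$
with $\inf\emptyset=\infty$. If $\tau<1$, trial 2 is run as an ordinary fixed-size trial with information $1-\tau$. Otherwise trial 1 uses the whole budget.

#### 2.1.1 Hypothesis testing

**Theorem 1.** *Under the hand-over design, for every $\theta$ and with probability one,*
$$\max\{p_1(0),p_2(0)\}\le\alpha\quad\Longleftrightarrow\quad p_{\rm MA}(0)\le\alpha^2 .$$
*Moreover, $\Pr(\tau<1)\le\alpha$ if $\theta_1\le0$, with equality if $\theta_1=0$. The common decision has the two-trials guarantee at zero and attains the one-trial bound for every $\delta>0$.*

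*Proof.* If $\tau=\infty$, then $p_2=1$, and $W_1(1)\le c$ by continuity. Equality has probability zero, so both criteria fail.

If $\tau<1$, then $W_1(\tau)=c-z\sqrt{1-\tau}$. Hence $\hat\theta_{\rm MA}\ge c$ is equivalent to $W_2(1-\tau)\ge z\sqrt{1-\tau}$, that is, to $p_2(0)\le\alpha$. It remains to check that $p_1(0)\le\alpha$. If two independent standard normal variables both exceed $z$, their sum exceeds $2z$. Thus $\alpha^2\le\Phi(-\sqrt2z)$, and
$$c\ge\sqrt2z\ge z(\sqrt\tau+\sqrt{1-\tau}).$$
This gives $W_1(\tau)\ge z\sqrt\tau$, as required.

At $\theta=(0,0)$, Lemma 1(a) now yields $\alpha^2=\alpha\Pr(\tau<1)$. Lowering $\theta_1$ lowers the path of $W_1$ and hence $\Pr(\tau<1)$. If $\theta_2\le0$, trial 2 is significant with conditional probability at most $\alpha$. This proves (1), and the power statement follows from Lemma 1. ∎

Each trial is thus a level-$\alpha$ test on its own patients. Trial 1 affects trial 2 only through its sample size.

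#### 2.1.2 Finitely many observations

The boundary (3) requires continuous monitoring. Suppose instead that trial $i$ supplies independent $\mathrm N(\theta_i,1)$ observations. An observation may represent a pair of patients or a whole block of patients. A single trial with $n$ observations at level $\alpha^2$ has power $\Phi(\delta\sqrt n-c)$.

Let trial 1 be a group sequential trial with looks after observations $1,\dots,n$. Choose its efficacy boundary by alpha spending [16], with cumulative error $\Pr_0(\tau\le j/n)$ at look $j$. If it succeeds at look $j$, let trial 2 be a level-$\alpha$ *z*-test with $n-j+1$ observations.

**Theorem 2.** *For every $n\ge1$, these two trials each have exact level $\alpha$ and together use at most $n+1$ observations. Both succeed with probability at least $\Phi(\delta\sqrt n-c)$ whenever $\min\{\theta_1,\theta_2\}\ge\delta\ge0$. Conversely, no procedure with at most $n$ observations and the two-trials guarantee at zero reaches this power at $\theta=(\delta,\delta)$, for any $\delta>0$.*

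The price of replication is therefore exactly one observation. The proof is in Appendix A.2.

### 2.2 The balancing design

The hand-over design is built around one null value. A confidence limit requires a single design that works for all null values. For $b>0$ define
$$\ell_i(t)=\sup_{0<s\le t}\frac{W_i(s)-b}{s},\tag{4}$$
which is a running lower confidence limit for $\theta_i$. The *balancing design* always recruits to the trial whose limit is lower. Precisely, when the total information is $t$, it is divided so that
$$T_1(t)+T_2(t)=t,\qquad \ell_1(T_1(t))=\ell_2(T_2(t)).\tag{5}$$
Appendix A.3 shows that (5) almost surely has a unique solution and defines a design, with $T=T(1)$. The trials run concurrently, and no null value enters the rule.

#### 2.2.1 Effect estimation

**Theorem 3 (main result).** *Let $\alpha\le0.025$ and use the balancing design with $b=c/4$. Write $\theta_{\min}=\min\{\theta_1,\theta_2\}$. Then the following hold for all $\theta\in\mathbb R^2$.*

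*(a) The ordinary meta-analytic lower limit satisfies*
$$\Pr\nolimits_\theta(\hat\theta_{\rm MA}-c\ge\theta_{\min})\le\alpha,\qquad \Pr\nolimits_\theta(\hat\theta_{\rm MA}-c\ge\max\{\theta_1,\theta_2\})\le\alpha^2 .$$
*Hence the rule $p_{\rm MA}(\mu)\le\alpha^2$ has the two-trials guarantee at every $\mu$.*

*(b) For all $\mu<\delta$ simultaneously, this rule maximizes the minimum power over $\{\theta_{\min}\ge\delta\}$ among all designs and all rules with overall type I error rate at most $\alpha^2$ at $\mu$.*

*(c) At every confidence level, the meta-analytic CI has exact coverage for the weighted average $\theta_1T_1+\theta_2T_2$, also conditionally on the trial sizes.*

*(d) The interval $[\hat\theta_{\rm MA}-c,\ \hat\theta_{\rm MA}+z]$ covers $\theta_{\min}$ with probability at least $1-2\alpha$, and*
$$0\le \mathrm E_\theta(\hat\theta_{\rm MA})-\theta_{\min}\le\frac c4+\frac1{2c}+\frac1{c^3}.$$

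For $\alpha=0.025$ the bias bound is below one meta-analytic standard error, however different the effects are. Under this design, the pooled estimate therefore converges to the smaller effect as the budget grows. The difference in estimands found in [3] is a consequence of fixing the trial sizes.

The proof rests on two lemmas. Let $Y=V+\Lambda/c$, where $V$ is standard normal and $\Lambda$ is independent of $V$ with density $e^{-|x|}/2$. Write $Y_+=\max\{Y,0\}$. The first lemma bounds the effect of heterogeneity by a distribution that does not depend on $\theta$.

**Lemma 2.** *Under the balancing design with $b=c/4$, the variable $\theta_1T_1+\theta_2T_2-\theta_{\min}$ is stochastically at most $c/4+Y_+^2/c$.*

*Proof.* By time inversion, $\tilde B_i(r)=rB_i(1/r)$ is a Brownian motion, and
$$\ell_i(t)=\theta_i+\sup_{r\ge1/t}\{\tilde B_i(r)-br\}.$$
The supremum of a Brownian motion with drift $-b$ is exponential with rate $2b$. The Markov property at $r=1/t$ therefore gives
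$$\ell_i(t)\overset{d}{=}\theta_i-\frac bt+\frac{V_i}{\sqrt t}+\frac{E_i}{2b},\qquad \ell_i(\infty)\overset d=\theta_i+\frac{E_i}{2b},\tag{6}$$
with independent standard normal $V_i$ and standard exponential $E_i$.

By symmetry assume $\Delta=\theta_2-\theta_1\ge0$, so that the variable in question is $\Delta T_2$. Fix $y>0$ and put $r=b+y^2/c$. It suffices to show $\Pr(\Delta T_2>r)\le\Pr(Y>y)$. This is trivial if $r\ge\Delta$.

Otherwise let $s=r/\Delta$ and $t=1-s$. Since the $\ell_i$ are nondecreasing, (5) shows that $T_2>s$ implies $\ell_2(s)\le\ell_1(t)$. We have $1/s+1/t=1/(st)$ and $E_1-E_2\overset d=\Lambda$. By (6), the event $\ell_2(s)\le\ell_1(t)$ thus has probability
$$\Pr\left\{V+\frac{\sqrt{st}}{2b}\,\Lambda\ \ge\ (r-b)\sqrt{t/s}+b\sqrt{s/t}\right\}.$$
The threshold on the right is at least $2\sqrt{b(r-b)}=y$. The coefficient of $\Lambda$ is at most $1/(4b)=1/c$. Finally, $\Pr(V+a\Lambda\ge y)$ increases with $a\ge0$, because $\Phi(x-y)+\Phi(-x-y)$ increases with $x\ge0$. ∎

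The second lemma shows that this bound is strong enough at the exact normal quantile. Its proof is in Appendix A.4.

**Lemma 3.** *Let $Z$ be standard normal and independent of $Y$. For every $c\ge3.2$,*
$$Q(c):=\Pr\left(Z+Y_+^2/c\ge3c/4\right)\le\sqrt{\Phi(-c)}.$$

*Proof of Theorem 3.* Adding a common drift $\lambda$ adds $\lambda$ to both $\ell_i$ and leaves $T$ unchanged. By Lemma 1(b),
$$\hat\theta_{\rm MA}-\theta_{\min}=Z+(\theta_1T_1+\theta_2T_2-\theta_{\min})\tag{7}$$
is a sum of independent terms. Since $\alpha\le0.025$ implies $c>3.2$, Lemmas 2 and 3 give
$$\Pr(\hat\theta_{\rm MA}-\theta_{\min}\ge c)\le Q(c)\le\sqrt{\Phi(-c)}=\alpha.$$
The second inequality in (a) and parts (b) and (c) follow from Lemma 1. The last term in (7) is nonnegative, so $\Pr(\hat\theta_{\rm MA}+z<\theta_{\min})\le\Pr(Z<-z)=\alpha$. Together with (a), this gives the coverage in (d). The bias bound follows from Lemma 2 and $\mathrm E(Y_+^2)=1/2+1/c^2$. ∎

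With discrete normal observations, the balancing design can be run exactly by interpolating the partial sums with simulated Brownian bridges. A trial takes a new observation whenever its information reaches an integer. A budget of $n$ then needs at most $n+1$ observations, because $\lfloor T_1(t)\rfloor+\lfloor T_2(t)\rfloor+2\le n+1$ for $t<n$. Unlike the procedure of Theorem 2, this implementation uses auxiliary randomization.

#### 2.2.2 All levels at once

Pawel, Roos and Held [3] also ask for compatibility at every level. The design in Theorem 3 depends on $\alpha$, and this cannot be avoided.

**Proposition 1.** *There is no design under which the rule $p_{\rm MA}(\mu)\le\alpha^2$ has the two-trials guarantee for all $\mu$ and all sufficiently small $\alpha$.*

Compatibility at all levels is possible with more conservative, sequential *p*-value functions. Under the balancing design let $S(t)=W_1(T_1(t))+W_2(T_2(t))$ be the pooled score. Let $\ell(t)=\sup_{0<u\le t}\{S(u)-2b\}/u$, which is (4) for the pooled data with $2b$ in place of $b$. Define
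$$q_i(\mu)=\exp[-2b\{\ell_i(T_i(t))-\mu\}_+],\qquad q(\mu)=\exp[-4b\{\ell(t)-\mu\}_+].$$
By (6), $q_i(\mu)$ is a valid *p*-value for $\theta_i\le\mu$, however trial $i$ is stopped.

**Proposition 2.** *Under the balancing design with any $b>0$, almost surely $q(\mu)=\max\{q_1(\mu),q_2(\mu)\}^2$ for all $\mu$ and all $t>0$.*

The pooled *p*-value function then equals the two-trials *p*-value function, so all their CIs and median estimates agree. Both propositions are proved in Appendix A.5.

## 3 Application to trial planning

Consider the budget that gives each of two equally sized trials 90% power at $\alpha=0.025$. In our units the common effect is $\delta=\sqrt2(1.960+1.282)=4.58$. Table 2 compares the procedures at this budget.

**Table 2.** Project power at equal total sample size and overall type I error rate $0.025^2$. The first three rows are from Held [2]. The last two are the lower bounds $\Phi\{\delta\sqrt{n/(n+1)}-c\}$ from Theorem 2.

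| Procedure | Bound on partial type I error rate | Project power |
|---|---|---|
| Fixed sizes, two-trials rule | 2.5% | 81% |
| Fixed sizes, Edgington's method | 3.5% | 84% |
| Fixed sizes, harmonic mean $\chi^2$-test | 6.5% | 87% |
| Fixed sizes, meta-analysis | 100% | 91% |
| **Hand-over or balancing design** | **2.5%** | **91%** |
| Group sequential hand-over, 20 looks | 2.5% | at least 89% |
| Group sequential hand-over, 10 looks | 2.5% | at least 87% |

The gain can also be taken as a smaller sample size. For 90% project power at effect $\delta$, two equal fixed trials need information $2(z+z_{\sqrt{0.9}})^2/\delta^2=25.8/\delta^2$. The new designs need $(c+z_{0.9})^2/\delta^2=20.3/\delta^2$, which is 21% less. This is a reduction in the maximum sample size.

## 4 Extension to more than two trials

The testing results hold for any number $k$ of trials. They also hold when the single trial used for comparison is itself sequential, so they do not rest on comparing a sequential procedure with a fixed one.

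A *single-trial design* consists of a bounded stopping time $\zeta$ and a success event $D$ determined by the score path up to $\zeta$. We call it *monotone* if a successful path remains successful when a continuous nondecreasing function starting at zero is added to it. Group sequential designs with upper efficacy and lower futility boundaries are monotone.

**Theorem 4.** *Let $\alpha_1,\dots,\alpha_k\in(0,1)$ and $\gamma=\alpha_1\cdots\alpha_k$.*

*(a) Every monotone single-trial design with type I error rate $\gamma$ can be split into $k$ consecutive trials with the following properties. If $\theta_i\le0$, trial $i$ succeeds with probability at most $\alpha_i$, conditionally on the earlier trials. If all effects are equal, the indicator that all trials succeed and the total information used have the same joint distribution as $(1_D,\zeta)$.*

*(b) With $\mathrm N(\theta_i,1)$ observations, there are $k$ consecutive group sequential trials of exact conditional levels $\alpha_i$ that use at most $n+k-1$ observations. All succeed with probability at least $\Phi(\delta\sqrt n-z_{1-\gamma})$ whenever $\min_i\theta_i\ge\delta\ge0$.*

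*(c) Let $c_k=\sqrt{2k\log(1/\alpha)}$ and use the balancing design for $k$ trials with $b=c_k/(2k)$. For every $\mu$, if $j$ of the effects are at most $\mu$, then $\Pr_\theta(\hat\theta_{\rm MA}-c_k\ge\mu)\le\alpha^j$.*

Part (b) is proved in Appendix A.2, and parts (a) and (c) in Appendix A.6. For three trials at level $0.025$ each and 90% project power, part (a) lowers the required information from $42.8/\delta^2$ to $29.7/\delta^2$, a saving of 31%. Part (c) is weaker than Theorem 3 because $c_k>z_{1-\alpha^k}$, although the difference tends to zero as $\alpha^k\to0$.

## 5 Discussion

The choice between one trial and two has been treated as a choice between power and protection against heterogeneity. In the normal model both can be had in full. The hand-over design suits a regulator who wants each trial to be significant on its own. The balancing design suits an analysis centred on estimation, since one interval is efficient for a common effect and valid for the smaller of two different effects. It provides the error guarantees (1), but success does not require both nominal *p*-values to be below $\alpha$.

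The results are exact for normal data with known variances, constant effects and immediate outcomes. For other endpoints they inherit the usual normal approximation of group sequential methods, and delayed outcomes will reduce the gain. Both designs need interim access to unblinded data. Either trial may turn out small, which matters for safety assessment. The hand-over design may take longer in calendar time, and the balancing design directs recruitment to the setting where the drug appears less effective.

Two questions remain open. We do not know whether Theorem 4(c) holds with the exact quantile $z_{1-\alpha^k}$ for $k\ge3$. Nor do we know whether one design can give $p_{\rm MA}(0)$ the two-trials guarantee at all conventional levels, which Proposition 1 does not exclude.

## Appendix A: Technical details

### A.1 Proof of Lemma 1

For $s\in[0,1]^2$, let $\mathcal F(s)$ be generated by the randomization and the paths $W_i$ on $[0,s_i]$, completed by null sets. An event $A$ is observable under the design if $A\cap\{T\le s\}\in\mathcal F(s)$ for all $s$. Put
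$$L_\theta(s)=\exp\sum_i\{\theta_iW_i(s_i)-\theta_i^2s_i/2\}=\mathrm E_0\{L_\theta(1,1)\mid\mathcal F(s)\}.$$
Round $T$ up to a point $T^{(m)}$ of the grid with mesh $2^{-m}$. For observable $A$ we have $A\cap\{T^{(m)}=s\}\in\mathcal F(s)$. Summing over the grid gives
$$\mathrm E_0\{1_AL_\theta(T^{(m)})\}=\mathrm E_0\{1_AL_\theta(1,1)\}=\Pr\nolimits_\theta(A).$$
The supremum of $L_\theta$ over the square is integrable, so dominated convergence yields
$$\Pr\nolimits_\theta(A)=\mathrm E_0\{1_AL_\theta(T)\}.\tag{8}$$

Since $L_{\theta+(\lambda,\lambda)}(T)/L_\theta(T)=e^{\lambda Z-\lambda^2/2}$, every bounded measurable $f$ satisfies
$$\mathrm E_\theta\{f(T)e^{\lambda Z-\lambda^2/2}\}=\mathrm E_{\theta+(\lambda,\lambda)}f(T)\qquad(\lambda\in\mathbb R).$$
Taking $f=1$ proves (a). Under the assumption of (b), the right side does not depend on $\lambda$, which proves independence. Finally, $L_{(\delta,\delta)}(T)/L_{(\mu,\mu)}(T)$ is a strictly increasing function of $\hat\theta_{\rm MA}$. Part (c) thus follows from (a) and the Neyman–Pearson lemma. ∎

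### A.2 Proof of Theorem 2 and Theorem 4(b)

**Construction.** We prove Theorem 4(b) by induction on $k$. For $k=2$ and $\alpha_1=\alpha_2=\alpha$, the construction is that of Theorem 2, by Brownian scaling. For $k=1$ use the *z*-test.

For $k\ge2$ let $\gamma'=\gamma/\alpha_1$, and regard the partial sums of trial 1 as $W_1(1),\dots,W_1(n)$. Define
$$\tau=\inf\{t<n:\ W_1(t)\ge z_{1-\gamma}\sqrt n-z_{1-\gamma'}\sqrt{n-t}\,\},\qquad \pi(m)=\Phi(\delta\sqrt m-z_{1-\gamma'}).$$
The boundary is positive at $t=0$, and $W_1(n)>z_{1-\gamma}\sqrt n$ implies $\tau<n$. The strong Markov property gives
$$\mathrm E_\delta\{\pi(n-\tau);\ \tau<n\}=\Phi(\delta\sqrt n-z_{1-\gamma}).\tag{9}$$
Setting $\delta=0$ shows that $\Pr_0(\tau<n)=\alpha_1$.

Choose constants $u_j$ recursively so that $J=\inf\{j\in\{1,\dots,n\}:W_1(j)\ge u_j\}$ satisfies
$$\Pr\nolimits_0(J>j)=\Pr\nolimits_0(\tau>j)=:m_j\qquad(j\le n).$$
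Trial 1 succeeds if $J\le n$, and has exact level $\alpha_1$ for $\theta_1\le0$. If $J=j$, continue with the procedure for $k-1$ trials, with $n-j+1$ in place of $n$. In total, at most $j+(n-j+1)+(k-2)=n+k-1$ observations are used.

**Power.** We claim that $\Pr_\delta(J>j)\le\Pr_\delta(\tau>j)$ for $\delta\ge0$. This is an optimality property of spending boundaries of the kind studied in [17], and we prove it directly. Let
$$F_j(x)=\Pr\nolimits_0\{J>j,\,W_1(j)\le x\},\qquad \tilde F_j(x)=\Pr\nolimits_0\{\tau>j,\,W_1(j)\le x\}.$$
Then $F_0=\tilde F_0$ and, with $*$ denoting convolution,
$$F_j=\min\{F_{j-1}*\phi,\ m_j\},\qquad \tilde F_j\le\min\{\tilde F_{j-1}*\phi,\ m_j\}.$$
By induction $F_j\ge\tilde F_j$, and both have total mass $m_j$. Integrating the nondecreasing likelihood ratio $e^{\delta x-\delta^2j/2}$ against $dF_j$ and $d\tilde F_j$ proves the claim.

Increasing $\theta_1$ can only decrease $J$, and $\pi$ is nondecreasing. If all $\theta_i\ge\delta$, the induction hypothesis and the claim therefore bound the power below by
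$$\mathrm E_\delta\{\pi(n-J+1);J\le n\}\ \ge\ \mathrm E_\delta\{\pi(n-\lceil\tau\rceil+1);\tau<n\}\ \ge\ \mathrm E_\delta\{\pi(n-\tau);\tau<n\}.$$
Now apply (9).

**Converse in Theorem 2.** Extend the procedure so that it always takes $n$ observations. Suppose it reaches the stated power. By Lemma 1(c), rescaled to budget $n$, it succeeds almost surely exactly when the sum of all observations is at least $c\sqrt n$. By (8), this holds under every $\theta$.

Some trial $i$ supplies the first observation with probability at least $1/2$, and this probability does not depend on $\theta$. Set the other effect to zero and let $\theta_i\to\infty$. By Lemma 1(a), the sum is $\theta_iT_i$ plus a $\mathrm N(0,n)$ variable. The success probability thus has lower limit at least $1/2>\alpha$, which contradicts (1). ∎

### A.3 Construction of the balancing design

We treat $k$ trials. Each $\ell_i$ is continuous and nondecreasing on $(0,\infty)$, with $\ell_i(0+)=-\infty$. By (6), $\ell_i(s)$ has a continuous distribution. Hence, almost surely, $\ell_i(s)\ne\ell_j(s')$ for all $i\neq j$ and all positive rationals $s,s'$. In particular, no two of the functions have intervals of constancy at the same height.

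Call $s\in(0,\infty)^k$ *balanced* if all $\ell_i(s_i)$ are equal. Any two balanced points $s,s'$ are ordered coordinatewise. Indeed, if $s_i<s_i'$ and $s_j>s_j'$, monotonicity forces both points to have the same height, and then both $\ell_i$ and $\ell_j$ are constant on an interval at that height. So there is at most one balanced point $T(t)$ with coordinate sum $t$, and it is nondecreasing in $t$.

For existence let $\sigma_i(x)=\inf\{s>0:\ell_i(s)\ge x\}$. This function is nondecreasing and left-continuous, and it tends to $0$ and $\infty$ as $x\to-\infty$ and $x\to\infty$. Put $x^*=\sup\{x:\sum_i\sigma_i(x)\le t\}$. Then
$$\sum_i\sigma_i(x^*)\le t\le\sum_i\sigma_i(x^*+),$$
so we can choose $s_i\in[\sigma_i(x^*),\sigma_i(x^*+)]$ with sum $t$. By continuity, $\ell_i(s_i)=x^*$ for all $i$.

Finally, $T(t)\le s$ holds exactly when some balanced point below $s$ has sum $t$. This depends only on the paths up to $s$, so $T$ is a design.

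### A.4 Proof of Lemma 3

We bound $Q(c)/\sqrt{\Phi(-c)}$ by a decreasing function of $c$ and evaluate that function at $c=3.2$.

**Step 1: reduction.** Let
$$R(x)=\frac{\Phi(-x)}{\phi(x)}=\int_0^\infty e^{-xu-u^2/2}\,du$$
be Mills' ratio. Conditioning on the sign of $\Lambda$ gives $\Pr(Y>y)=\phi(y)\{R(y)+H(y)\}$, where
$$H(y)=\tfrac12\{R(c-y)-R(c+y)\}=\int_0^\infty e^{-cu-u^2/2}\sinh(uy)\,du.$$
Condition on $Z=c/2-\xi$. If $\xi\le-c/4$, the event defining $Q$ occurs. Otherwise it occurs when $Y\ge y(\xi):=\sqrt{c^2/4+c\xi}$. Since $\phi(c/2-\xi)\phi(y(\xi))=\phi(c/\sqrt2)\phi(\xi)$, we obtain
$$Q(c)=\phi(c/\sqrt2)\{G_0(c)+G_1(c)\},$$
where
$$G_0(c)=e^{-c^2/32}R(3c/4)+\int_{-c/4}^\infty\phi(\xi)R(y(\xi))\,d\xi,\qquad G_1(c)=\int_{-c/4}^\infty\phi(\xi)H(y(\xi))\,d\xi .$$
The lemma is therefore equivalent to
$$\sqrt c\,\{G_0(c)+G_1(c)\}\le(2\pi)^{1/4}\sqrt{cR(c)}.\tag{10}$$
The right side increases with $c$, because $cR(c)=\int_0^\infty e^{-x-x^2/(2c^2)}dx$.

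**Step 2: $\sqrt c\,G_0(c)$ decreases for $c\ge3.2$.** The quantity $\phi(c/\sqrt2)G_0(c)$ is $Q(c)$ with $V$ in place of $Y$. It is the probability that $(V,Z)/c$ lies outside the convex set $\{(w,v):v+w_+^2<3/4\}$. In polar coordinates it equals $(2\pi)^{-1}\int e^{-c^2\rho^2/2}d\omega$, where $\rho$ is the distance to the boundary in direction $\omega$. The boundary has two parts, each indexed by $w>0$:

- The parabola $(w,\,3/4-w^2)$ has $\rho^2=1/2+(w^2-1/4)^2$ and $d\omega=(3/4+w^2)\rho^{-2}dw$.
- The half-line $(-w,\,3/4)$ has $\rho^2=9/16+w^2$ and $d\omega=(3/4)\rho^{-2}dw$.

Substituting $\rho^2=1/2+\eta^2$ gives
$$G_0(c)=\sqrt{2/\pi}\int_0^\infty e^{-c^2\eta^2/2}\frac{g(\eta)}{1+2\eta^2}\,d\eta,$$
where, with $a(x)=(1+x)/\sqrt{1+4x}$,
$$g(\eta)=\begin{cases}a(\eta)+a(-\eta),&\eta<1/4,\\ a(\eta)+\tfrac34\,\eta\big/\sqrt{\eta^2-1/16},&\eta>1/4.\end{cases}$$
The function $a$ decreases on $(-1/4,1/2]$, and its minimum over $(-1/4,\infty)$ is $a(1/2)=\sqrt3/2$. Hence $g\ge1.6$ everywhere, and $g\le1+a(-0.221)<3.3$ on $[0,0.221]$.

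Let $h(x)=(x^2-1/2)e^{-x^2/2}$ and $x_0=1/\sqrt2$. The derivative of $\sqrt c\,G_0(c)$ is a negative multiple of
$$\int_0^\infty h(x)\,\frac{g(x/c)}{1+2x^2/c^2}\,dx.\tag{11}$$
We use the values
$$\int_0^{x_0}(-h)=x_0e^{-1/4}-\sqrt{\pi/2}\,\{\Phi(x_0)-1/2\}\in(0.2245,\,0.2246),$$
$$\int_0^\infty h=\tfrac12\sqrt{\pi/2},\qquad\int_0^\infty x^2h=\tfrac52\sqrt{\pi/2},\qquad\int_0^{x_0}x^2(-h)\le\frac{x_0^3}6-\frac{x_0^5}5<0.0236.$$
They give $\int_{x_0}^\infty h>0.851$ and $\int_{x_0}^\infty x^2h<3.157$. So the mean of $x^2$ under the weight $h$ on $(x_0,\infty)$ is below $3.71$.

Since $x_0/c<0.221$, the range $x<x_0$ contributes at least $-3.3\times0.2246>-0.75$ to (11). By Jensen's inequality, the range $x>x_0$ contributes at least
$$\frac{1.6\times0.851}{1+2\times3.71/3.2^2}>0.78 .$$
Thus (11) is positive, and $\sqrt c\,G_0(c)$ decreases.

**Step 3: a decreasing bound for $\sqrt c\,G_1(c)$.** The inequality $y\le(y_0^2+y^2)/(2y_0)$ with $y_0=5c/8$ gives
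$$y(\xi)\le mc+0.8\,\xi=0.8(\xi+d),\qquad m=41/80,\quad d=41c/64 .$$
The function $H$ is odd and increasing. Therefore
$$G_1(c)\le\int_{25c/64}^\infty\phi(x-d)H(0.8x)\,dx,$$
while
$$K(c):=\int_{-\infty}^\infty\phi(x-d)H(0.8x)\,dx=\int_0^\infty\phi(x-d)(1-e^{-2dx})H(0.8x)\,dx .$$
For $x\ge25c/64$ we have $e^{-2dx}\le e^{-c^2/2}<0.006$. Hence $G_1(c)\le K(c)/0.994$.

Inserting the integral for $H$ and integrating over $x$ first gives
$$K(c)=\int_0^\infty e^{-cu-0.18u^2}\sinh(mcu)\,du=\frac1{1.2}\left\{R\Big(\frac{(1-m)c}{0.6}\Big)-R\Big(\frac{(1+m)c}{0.6}\Big)\right\}.\tag{12}$$
Thus $\sqrt c\,K(c)=c^{-1/2}\int_0^\infty e^{-x-0.18x^2/c^2}\sinh(mx)\,dx$, and
$$c\,\frac{d}{dc}\log\{\sqrt c\,K(c)\}=-\frac12+\frac{0.36}{c^2}\langle x^2\rangle,$$
where $\langle x^2\rangle$ is the mean of $x^2$ weighted by this last integrand. Dropping the decreasing factor $e^{-0.18x^2/c^2}$ can only increase that mean, so
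$$\langle x^2\rangle\le\frac{2(3+m^2)}{(1-m^2)^2}<12.1 .$$
As $0.36\times12.1/3.2^2<1/2$, the function $\sqrt c\,K(c)$ decreases for $c\ge3.2$.

**Step 4: evaluation at $c=3.2$.** The function $R(y(\xi))$ is convex and decreasing in $\xi$, since $R$ is convex and decreasing and $y$ is concave and increasing. We bound it by its chords between the nodes $\xi_j$ below, and by a constant after the last node. Write $R_j=R(y(\xi_j))$ and $P_j=\Phi(\xi_{j+1})-\Phi(\xi_j)$. The integral of $\phi$ times the $j$th chord is
$$I_j=R_jP_j-\frac{R_j-R_{j+1}}{\xi_{j+1}-\xi_j}\{\phi(\xi_j)-\phi(\xi_{j+1})-\xi_jP_j\}.$$
The last piece contributes $R(3.2)\Phi(-2.4)$. In the table, $R_j$ and $I_j$ are rounded up.

| $\xi_j$ | −0.8 | −0.75 | −0.6 | −0.35 | 0 | 1 | 2.4 |
|---|---|---|---|---|---|---|---|
| $y(\xi_j)$ | 0 | 0.4 | 0.8 | 1.2 | 1.6 | 2.4 | 3.2 |
| $R_j$ | 1.25332 | 0.93567 | 0.73132 | 0.59258 | 0.49405 | 0.36606 | 0.28822 |
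| $I_j$ | 0.0162 | 0.0397 | 0.0588 | 0.0743 | 0.1486 | 0.0513 | 0.0024 |

The last row sums to $0.3913$, and $e^{-0.32}R(2.4)<0.2659$. Hence $G_0(3.2)<0.6572$.

In (12) we have $R(2.6)<0.34317$. The standard bound $R(x)\ge x/(1+x^2)$ gives $R(121/15)>0.12208$. Hence $K(3.2)/0.994<0.1854$. Altogether,
$$G_0(3.2)+K(3.2)/0.994<0.8426<0.8499<(2\pi)^{1/4}\sqrt{R(3.2)}.$$
By Steps 1–3, inequality (10) holds for all $c\ge3.2$. ∎

### A.5 Proofs of Propositions 1 and 2

**Proposition 1.** We use a change of measure, as in lower bounds for regret tails [13]. Suppose such a design exists. Then there is an $x_1\ge2$ with
$$\Pr\nolimits_\theta(\hat\theta_{\rm MA}-\theta_{\min}\ge x)\le\sqrt{\Phi(-x)}\le e^{-x^2/4}\qquad\text{for all }\theta\text{ and all }x\ge x_1 .$$
Put $\kappa=x_1+2$, take $\delta\ge\kappa$, and let $A=\{\delta T_2\le\kappa,\ \hat\theta_{\rm MA}\ge-2\}$.

Under $\theta=(0,\delta)$ we have $\hat\theta_{\rm MA}=Z+\delta T_2$. So $A$ contains $\{Z\ge-2,\ \hat\theta_{\rm MA}<x_1\}$ and has probability at least $1-\Phi(-2)-e^{-1}>1/2$. Under $\theta=(0,-\delta)$, the event $A$ implies $\hat\theta_{\rm MA}-\theta_{\min}\ge\delta-2$, so it has probability at most $e^{-(\delta-2)^2/4}$.

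The likelihoods satisfy $L_{(0,\delta)}(T)^2=L_{(0,-\delta)}(T)\,L_{(0,3\delta)}(T)\,e^{4\delta^2T_2}$. By (8) and the Cauchy–Schwarz inequality,
$$\tfrac14\le\Pr\nolimits_{(0,\delta)}(A)^2\le e^{4\kappa\delta}\Pr\nolimits_{(0,-\delta)}(A)\le e^{4\kappa\delta-(\delta-2)^2/4}.$$
This is false for large $\delta$. ∎

**Proposition 2.** Let $x$ be the common value in (5) at time $t$. For $u\le t$ we have $W_i(T_i(u))\le b+xT_i(u)$. Summing over $i$ gives $\ell(t)\le x$.

Conversely, the supremum in (4) is attained, so there are $s_i\in(0,T_i(t)]$ with $W_i(s_i)=b+xs_i$. The point $(s_1,s_2)$ is balanced. By uniqueness it equals $T(u)$ for $u=s_1+s_2\le t$. Then $S(u)=2b+xu$, so $\ell(t)=x$ and $q=q_1^2=q_2^2$. ∎

### A.6 Proof of Theorem 4(a) and (c)

**Part (a).** Let $\mathcal F_t$ be the filtration of a single score path. Let $M_t=\Pr_0(D\mid\mathcal F_t)$ be the conditional error process, in its continuous version. Then $M_0=\gamma$ and $M_\zeta=1_D$. All laws used below have bounded drift. They are therefore equivalent to $\Pr_0$ on the bounded time horizon, and almost sure statements carry over.

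A version of $M_t$ is the probability that the observed path, continued after $t$ by a driftless Brownian motion, lies in $D$. By monotonicity, this does not increase when a nonincreasing function starting at zero is added to the observed path. For drift $\vartheta\le0$ and $s<t$, it follows that
$$\mathrm E_\vartheta(M_t\mid\mathcal F_s)\le\mathrm E_0(M_t\mid\mathcal F_s)=M_s .$$
So $M$ is a bounded supermartingale under nonpositive drift.

Let $g_i=\alpha_{i+1}\cdots\alpha_k$, so that $g_0=\gamma$ and $g_k=1$. Put $\tau_0=0$, $\tau_k=\zeta$ and
$$\tau_i=\min\{\zeta,\ \inf\{t:M_t=g_i\}\}\qquad(0<i<k).$$
Build one score path by taking its increments on $(\tau_{i-1},\tau_i]$ from trial $i$. Trial $i$ succeeds if $M_{\tau_i}=g_i$. If it fails, continuity forces $\tau_i=\zeta$ and $M_\zeta=0$, and no further trial is started.

Thus all trials succeed exactly when the path lies in $D$, and the total information is $\zeta$. With equal effects the path is a Brownian motion with that drift, which gives the claimed joint distribution. If $\theta_i\le0$, optional stopping bounds the conditional success probability of trial $i$ by $g_{i-1}/g_i=\alpha_i$.

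**Part (c).** Let $x$ be the common value of the $\ell_i(T_i)$. Then $\hat\theta_{\rm MA}=\sum_iW_i(T_i)\le kb+x=c_k/2+x$. So $\hat\theta_{\rm MA}-c_k\ge\mu$ implies $\ell_i(\infty)\ge\mu+c_k/2$ for all $i$. These $k$ events are independent. By (6), each one with $\theta_i\le\mu$ has probability at most $e^{-bc_k}=\alpha$. ∎
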